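# Generation of Lie incidence geometries over subfields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinali, Giuzzi and Pasini proved that a $J$-Grassmannian of type $A_n$ or $D_n$ with $J$ disconnected is never generated by its subgeometry over a proper subfield. We give a necessary and sufficient condition for generation over a subfield. It covers every field extension, every split type and every $J$, apart from twelve geometries of exceptional type. For the orthogonal Grassmannians at interior nodes, the condition is that the extension has no nonzero derivation. We deduce the exact generating rank of the long root geometries of types $B_n$, $D_n$, $E_6$, $E_7$, $E_8$ over every field.

## 1. Introduction

A *subspace* of a point-line geometry is a set of points that contains every line meeting it at least twice. A set *generates* the smallest subspace containing it. The *generating rank* $\operatorname{gr}$ is the least size of a set generating the whole geometry. The *embedding rank* $\operatorname{er}$ is the supremum of the vector dimensions of its full projective embeddings. Always $\operatorname{er}\le\operatorname{gr}$.

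Let $X_{n,J}(K)$ be the $J$-Grassmannian of the split building of irreducible type $X_n$, $n\ge2$, over a field $K$. We use Bourbaki's numbering. For a subfield $K_0$, the points of $X_{n,J}(K_0)$ are called *rational*. The geometry is *$K_0$-generated* if its rational points generate it.

Write $\Omega_{K/K_0}$ for the module of Kähler differentials, and $\Omega_K$ when $K_0$ is the prime field. Recall that $\Omega_{K/K_0}=0$ if and only if $K/K_0$ is algebraic (in characteristic $0$), or $K=K_0[K^p]$ (in characteristic $p$).

### Previous results

*Generation over subfields.*

- Cardinali, Giuzzi and Pasini [CGP1], extending Blok and Pasini [BP], proved that $A_{n,J}(K)$ and $D_{n,J}(K)$ are not $K_0$-generated when $J$ is disconnected and $K_0\ne K$. In type $A_n$ they allow division rings.
- Geometries generated by an apartment, determined in [BB, CS], are generated over every subfield.
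- Among the orthogonal Grassmannians at interior nodes, generation over the prime field was known for $B_{n,2}$ and $D_{n,2}$ over $\mathbb F_4$, $\mathbb F_8$ and $\mathbb F_9$ [CGP2].

*Ranks of long root geometries.* Let $\mathfrak g$ be the corresponding Lie algebra.

- For $B_{n,2}$ and $D_{n,2}$, one has $\operatorname{gr}=\dim\mathfrak g$ over finite prime fields [Co] and over the three fields above [CGP2]. If $K$ is generated by $s$ elements, then $\operatorname{gr}\le\dim\mathfrak g+s$ [BP].
- De Schepper, Schillewaert and Van Maldeghem [DSV] bounded $\operatorname{gr}-\dim\mathfrak g$ for the exceptional types in terms of residues, settling type $E$ over finite prime fields.
- The adjoint embedding has no proper cover when $\Omega_K=0$ [Vö]. Its universal cover over an arbitrary field was found in type $A_n$ in [CGP3].
- Pasini [Pa] recently proved $\operatorname{er}=\dim\mathfrak g+\dim\Omega_K$ for $B_{n,2}$ and $D_{n,2}$. He reports work in progress by Busch and Van Maldeghem on the embeddings in type $E$.

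### New results

**Theorem A.** *Let $K_0\subsetneq K$ be fields.*

1. *If $|J|\ge2$, or if $X_n=G_2$, then $X_{n,J}(K)$ is not $K_0$-generated. In type $A_n$ this also holds for division rings.*
2. *The following are always $K_0$-generated:*
$$A_{n,j},\quad B_{n,1},\quad C_{n,n},\quad D_{n,1},\ D_{n,n-1},\ D_{n,n},\quad E_{6,1},\ E_{6,6},\quad E_{7,7}.$$
3. *The following are $K_0$-generated if and only if $\Omega_{K/K_0}=0$:*
$$B_{n,j}\ (2\le j\le n-1),\qquad D_{n,j}\ (2\le j\le n-2),$$
$$E_{6,2},\ E_{6,3},\ E_{6,5},\quad E_{7,1},\ E_{7,2},\ E_{7,6},\quad E_{8,1},\ E_{8,8},\quad F_{4,1}.$$
4. *The following are $K_0$-generated if and only if $\operatorname{char}K\neq2$ or $\Omega_{K/K_0}=0$:*
$$B_{n,n},\qquad C_{n,j}\ (j<n),\qquad F_{4,4}.$$

This solves the problem completely for the split classical types, in particular for the types treated in [CGP1].

Part 1 contains the main theorem of [CGP1] and removes both its disconnectedness hypothesis and its restriction on the type. Part 2 is essentially known and is included for completeness. Part 3 is the main new assertion. Part 4 confirms the expectation in [CGP1, §1.1] about $C_{n,j}$ in characteristic not $2$.

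**Theorem B.** *Let $K$ be any field, and let $\Gamma$ be one of $B_{n,2}(K)$ $(n\ge3)$, $D_{n,2}(K)$ $(n\ge4)$, $E_{6,2}(K)$, $E_{7,1}(K)$, $E_{8,8}(K)$. Then, as cardinals,*
$$\operatorname{gr}(\Gamma)=\operatorname{er}(\Gamma)=\dim\mathfrak g+\dim_K\Omega_K .$$

Thus over every finite field, every number field and $\overline{\mathbb F}_p$, the generating ranks are $\binom{2n+1}2$, $\binom{2n}2$, $78$, $133$, $248$. By contrast, $A_{n,\{1,n\}}(\overline{\mathbb F}_p)$ has infinite generating rank [CGP1]. The value of $\operatorname{er}$ in types $B$ and $D$ is Pasini's; the main point of Theorem B is the value of $\operatorname{gr}$.

Theorem A omits exactly twelve geometries: $E_{6,4}$; $E_{7,j}$ for $3\le j\le5$; $E_{8,j}$ for $2\le j\le7$; and $F_{4,2}$, $F_{4,3}$. We do not classify these. Proposition 1 shows that $\Omega_{K/K_0}=0$ is still necessary for all of them except possibly $F_{4,3}$. Section 7 shows that it is not sufficient for $E_{6,4}$.

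## 2. Notation

Let $\Phi$ be the root system, with simple roots $\alpha_i$, fundamental weights $\omega_i$, highest root $\theta$ and Weyl group $W=\langle s_i\rangle$. In simply laced types all roots count as long.

Let $G$ be the simply connected Chevalley group, with root groups $U_\beta=\{x_\beta(t):t\in K\}$ and Borel subgroup $B=TU$. Its Lie algebra is $\mathfrak g=\mathfrak t\oplus\bigoplus\mathfrak g_\beta$, where $\mathfrak g_\beta=Ke_\beta$. Elements of $W$ are represented over the prime field. We use standard facts from [St].

Let $P$ be generated by $B$ and the $U_{-\alpha_i}$ with $i\notin J$. Write $\mathfrak p$ for its Lie algebra and $W_P$ for its Weyl group. The points of $\Gamma=X_{n,J}(K)$ form $G(K)/P$, with base point $o$. The rational points form $G(K_0)o$. The lines are the translates of
$$L_jo=U_{-\alpha_j}o\cup\{s_jo\},\qquad L_j=\langle U_{\alpha_j},U_{-\alpha_j}\rangle,\quad j\in J.$$
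The group $L_j$ is $2$-transitive on this line.

When $J=\{j\}$, the *level* of a root is its coefficient of $\alpha_j$. We use the following fact [ABS, Lemma 1].

**(W)** *Roots of the same length and the same nonzero level are conjugate under $W_P$.*

Let $m$ be the level of $\theta$. Excluding $G_2$, parts 2, 3 and 4 of Theorem A list respectively the cases:

- $m=1$ (here $\alpha_j$ is long);
- $m=2$ with $\alpha_j$ long;
- $m=2$ with $\alpha_j$ short.

## 3. Proof of Theorem A(1)

### The case $|J|\ge2$ over fields

Relabel the nodes so that $1,2,\dots,r$ is a path in the diagram with $r\geq 2$ and $1,r\in J$. Let $V_1,V_r$ be the integral Weyl modules of highest weights $\omega_1,\omega_r$, with highest vectors $v_1,v_r$. Put $f_k=e_{-\alpha_k}$ and
$$a_k=f_k\cdots f_1v_1,\qquad b_k=f_{k+1}\cdots f_rv_r\qquad(0\le k\le r).$$
For $I\subseteq\{1,\dots,r\}$, the weight $\omega_1-\sum_{i\in I}\alpha_i$ occurs in $V_1$ exactly when $I$ is an initial segment $\{1,\dots,k\}$. Its weight space is then $\mathbb Za_k$. The same holds for $V_r$, final segments and the $b_k$.

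Let $\phi_k(g)$ be the coefficient of $a_k$ in $gv_1$, and $\psi_k(g)$ the coefficient of $b_k$ in $gv_r$. We claim that
$$\sum_{k=0}^r(-1)^k\phi_k(g)\psi_k(g)=0. \tag{1}$$

This is an identity of regular functions defined over $\mathbb Z$, so it suffices to check it over $\mathbb C$. Put $\mu=\omega_1+\omega_r-\alpha_1-\dots-\alpha_r$. In $V_1\otimes V_r$, the $\mu$-weight space has basis $a_k\otimes b_k$, $0\le k\le r$. The $(\mu+\alpha_k)$-weight space is spanned by $a_{k-1}\otimes b_k$. The vector $gv_1\otimes gv_r$ lies in the highest weight module generated by $v_1\otimes v_r$. Hence its $\mu$-component is a combination of the vectors
$$f_k(a_{k-1}\otimes b_k)=a_k\otimes b_k+a_{k-1}\otimes b_{k-1}.$$
This proves (1).

Now define
$$\Theta(g)=\sum_{k=0}^r(-1)^k\phi_k(g)\otimes\psi_k(g)\ \in\ K\otimes_{K_0}K .$$
Replacing $g$ by $gp$ with $p\in P$ multiplies $\Theta(g)$ by a unit. So $H=\{go:\Theta(g)=0\}$ is well defined, and by (1) it contains the rational points.

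Along a line of type $k\ne1,r$, both $gv_1$ and $gv_r$ are constant. Along a line of type $1$, the vector $gv_r$ is constant, while $\langle gv_1\rangle$ runs through the $1$-spaces of a $2$-space. Moreover $\Theta$ is $K$-linear in $gv_1$, with $K$ acting on the first tensor factor. Type $r$ is symmetric. Thus $H$ is a subspace.

Take $t\in K\setminus K_0$ and $g=x_{-\alpha_1}(t)x_{-\alpha_2}(1)\cdots x_{-\alpha_r}(1)$. Then $gv_1=a_0+ta_1$, $\psi_0(g)=t$ and $\psi_1(g)=1$. Therefore $\Theta(g)=1\otimes t-t\otimes1\ne0$, and $H$ is proper.

### Type $A_n$ over division rings

Here the "nearly rational" flags of [CGP1] work for any two types $i<j$ in $J$. Rational subspaces of the right vector space $K^{n+1}$ are closed under sums and intersections. Let $H$ consist of the flags $(Y_k)_{k\in J}$ for which some rational subspace $R$ satisfies $Y_i\subseteq R\subseteq Y_j$.

Suppose two flags on a line have witnesses $R,R'$. If $Y_j$ is constant on the line, then $R+R'$ is a witness for all its flags. Otherwise $R\cap R'$ is. So $H$ is a subspace containing the rational flags.

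For $t\notin K_0$, the flag $Y_k=\langle e_1+e_2t,e_3,\dots,e_{k+1}\rangle$ is not in $H$. Indeed, a witness would meet $\langle e_1,e_2\rangle$ in the non-rational space $\langle e_1+e_2t\rangle$.

### Type $G_2$ with $|J|=1$

The geometry is a generalized hexagon, and its rational elements form a subhexagon. Both incidence graphs have girth $12$ and diameter $6$. So a non-backtracking path of length at most $5$ with rational ends is entirely rational.

Let $H$ be the union of the rational lines. By the preceding observation, a line meeting $H$ twice is rational, so $H$ is a subspace. Also, a non-rational point lies on at most one rational line. Hence there are non-rational lines, and $H$ is proper. ∎

## 4. The obstruction from derivations

Put $\Omega=\Omega_{K/K_0}$. Realize $G$ as a matrix group over $\mathbb Z$ and set
$$\delta(g)=g^{-1}dg\in\mathfrak g\otimes_K\Omega .$$
This cocycle is used to construct embeddings in [SV, CGP3, Pa]. With $G$ acting on $\mathfrak g$ by the adjoint action,
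$$\delta(gh)=h^{-1}\delta(g)+\delta(h),\qquad \delta(x_\beta(t))=e_\beta\otimes dt. \tag{2}$$
Moreover $\delta$ vanishes on $G(K_0)$, maps $P$ into $\mathfrak p\otimes\Omega$, and maps $L_j$ into $(\mathfrak t+\mathfrak g_{\alpha_j}+\mathfrak g_{-\alpha_j})\otimes\Omega$.

**Proposition 1.** *Let $J=\{j\}$, $\Phi\ne G_2$ and $\Omega\ne0$. Suppose that either*

*(a) $\alpha_j$ is long and $m\ge2$, or*

*(b) $\alpha_j$ is short and $\operatorname{char}K=2$.*

*Then $\Gamma$ is not $K_0$-generated.*

*Proof.* Write $\alpha=\alpha_j$, $s=s_j$ and $L=L_j$. We first construct a $P$-stable space $\mathfrak h\supseteq\mathfrak p+\mathfrak g_{-\alpha}$ such that $e_{-\theta}\notin\mathfrak h$ and $\mathfrak k=\mathfrak h\cap s\mathfrak h$ is $L$-stable.

In case (a), let $\mathfrak h$ be the sum of $\mathfrak t$ and the root spaces of level at least $-1$. This is $P$-stable. Since $\alpha$ is long, the $\alpha$-string through a root $\beta\neq\pm\alpha$ is $\{\beta,s\beta\}$. Hence $\mathfrak k$ is $L$-stable.

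In case (b), let $\mathfrak s$ be the sum of $\mathfrak t$ and the short root spaces, and put $\mathfrak h=\mathfrak p+\mathfrak s$. Every root group maps every short root space into $\mathfrak s$, because the structure constant of two short roots with long sum is $\pm2$. Hence $\mathfrak h$ is $P$-stable and $\mathfrak s$ is $L$-stable. For $\beta$ long, $U_{\pm\alpha}$ maps $\mathfrak g_\beta$ into $\mathfrak g_\beta+\mathfrak g_{s\beta}+\mathfrak s$. Hence $\mathfrak k$ is $L$-stable.

In both cases, (2) shows that
$$H=\{go:\delta(g)\in\mathfrak h\otimes\Omega\}$$
is well defined. It contains the rational points, and it omits $x_{-\theta}(t)o$ whenever $dt\ne0$.

Two distinct collinear points can be written as $go$ and $gso$. If both lie in $H$, then $\delta(g)\in\mathfrak k\otimes\Omega$. By (2), $\delta(gl)\in\mathfrak k\otimes\Omega$ for all $l\in L$, so the line $gLo$ lies in $H$. Thus $H$ is a proper subspace. ∎

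This proves the "only if" assertions in Theorem A(3) and A(4).

## 5. Generation

Throughout this section, $S$ denotes the subspace generated by the rational points of the geometry under discussion. It is invariant under $G(K_0)$.

### Reduction to one root

**Lemma 2.** *Let $J=\{j\}$ and $\Phi\ne G_2$. Suppose that $m=1$, or that $m=2$ and $U_{-\beta}o\subseteq S$ for some long root $\beta$ of level $2$. Then $S=\Gamma$.*

*Proof.* First we show that $U_\gamma o\subseteq S$ for every long root $\gamma$.

- If $\gamma$ has nonnegative level, then $U_\gamma$ fixes $o$.
- If $\gamma$ has level $-1$, then $\alpha_j$ is long, since a long root has even coefficients at short simple roots. By (W), $U_\gamma o$ lies on a line with two rational points.
- If $\gamma$ has level $-2$, use (W) and the hypothesis.

Every rational point is $bwo$ with $b\in B(K_0)$ and $w\in W$. Since $B$ normalizes $U_\theta$,
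$$U_\theta\, bwo=bw\,U_{w^{-1}\theta}\,o\subseteq S .$$
Hence $U_\theta$ stabilizes $S$, and so do all long root groups.

If there are short roots, take a base $\gamma,\eta$ of a subsystem $B_2$, with $\gamma$ long. The relation
$$[x_\gamma(t),x_\eta(1)]=x_{\gamma+\eta}(\pm t)\,x_{\gamma+2\eta}(\pm t)$$
shows that the short root groups also stabilize $S$. So $G(K)$ stabilizes $S$, and $S=\Gamma$. ∎

The case $m=1$ is Theorem A(2).

### The symplectic quadrangle

**Lemma 3.** *If $\operatorname{char}K\ne2$ or $\Omega_{K/K_0}=0$, then $C_{2,1}(K)$ is $K_0$-generated.*

*Proof.* Take a rational symplectic basis $e_1,f_1,e_2,f_2$, and put
$$M=\{t\in K:\langle e_1+tf_1\rangle\in S\}\supseteq K_0 .$$
By symmetry, $\langle e_2+tf_2\rangle\in S$ for $t\in M$.

Let $s,t\in M$ and $b\in K$. The vectors $x=e_1+sf_1+b(e_2+tf_2)$ and $y=bf_1-f_2$ represent points of $S$ and are orthogonal. Hence
$$x+bty=e_1+(s+b^2t)f_1+be_2$$
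represents a point of $S$. This vector is orthogonal to $e_2$, so $s+b^2t\in M$.

Thus $M$ contains all sums $\sum c_ib_i^2$ with $c_i\in K_0$ and $b_i\in K$. In characteristic not $2$, every element is a difference of squares. In characteristic $2$, these sums form $K_0[K^2]=K$. So $M=K$, and Lemma 2 applies. ∎

### The key case

**Proposition 4.** *If $\Omega_{K/K_0}=0$, then $B_{3,2}(K)$ and $D_{4,2}(K)$ are $K_0$-generated.*

*Proof.* The plan is to show that $S$ satisfies a form of the Leibniz rule, and then to differentiate polynomials inside $S$.

Write $e_{ik}=e_i\wedge e_k$. Give $V=\bigwedge^2K^4\oplus Kz$ the split quadratic form
$$Q\Big(\sum p_{ik}e_{ik}+rz\Big)=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}+r^2 .$$
The points of $B_{3,2}(K)$ are the totally singular $2$-spaces of $V$. A line consists of those lying between a given $1$-space and a given totally singular $3$-space.

**Step 1.** *Let $Y\subset V$ be a rational subspace of dimension $4$ or $5$ on which $Q$ is nonsingular and split over $K_0$. Let $u\ne0$ be singular and orthogonal to $Y$. Then $\langle u,y\rangle\in S$ for every singular $y\in Y\setminus\{0\}$.*

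The quadric of $Y$ is a grid or $B_{2,1}(K)$. It is generated by its rational points: this is clear for a grid, and is Theorem A(2) otherwise. The points $\langle y\rangle$ with $\langle u,y\rangle\in S$ form a subspace of this quadric. So it suffices to treat rational $y$.

This settles the case where $u$ is rational. Taking for $Y$ a rational complement of $\langle u\rangle$ in $u^\perp$, we obtain:

$(\ast)$ *Every totally singular $2$-space containing a nonzero rational vector belongs to $S$.*

For arbitrary $u$, the case of rational $y$ now follows from $(\ast)$.

**Step 2: rules for flags.** Let $v\in K^4$ and $\xi\in(K^4)^*$ be nonzero with $\xi(v)=0$. Then $v\wedge\ker\xi$ is a totally singular $2$-space. Write $[v\mid\xi]$ for the assertion that $\xi(v)=0$ and this space belongs to $S$. Declare the assertion true if $v=0$ or $\xi=0$. The following rules hold.

- **(R1)** For fixed $v$, the $\xi$ with $[v\mid\xi]$ form a vector space, and likewise with the roles exchanged.
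- **(R2)** If $\xi(v)=0$ and either $v$ or $\xi$ is rational, then $[v\mid\xi]$.
- **(R3)** If $\xi_i=0$, then $v_i$ may be changed freely. If $v_i=0$, then $\xi_i$ may be changed freely.
- **(R4)** The assertion is invariant under $\mathrm{SL}_4(K_0)$.

Rule (R1) holds because the Klein correspondence takes pencils of flags to lines of $B_{3,2}(K)$. It implies (R2), and these two imply (R3). Rule (R4) holds because $\mathrm{SL}_4(K_0)$ acts on $V$ by rational isometries fixing $z$.

**Step 3: the Leibniz rule.** *For all $a,b\in K$,*
$$[\,1,a,b,ab\mid ab,-b,-a,1\,]. \tag{3}$$

The $2$-space in question is spanned by
$$u=e_{13}+a(e_{14}+e_{23})+a^2e_{24},\qquad w=e_{12}+b(e_{14}-e_{23})+b^2e_{34}.$$

If $\operatorname{char}K\ne2$, the space $Y=\langle e_{12},e_{34},e_{14}-e_{23},z\rangle$ is hyperbolic over $K_0$. It contains $w$ and is orthogonal to $u$, so Step 1 applies.

If $\operatorname{char}K=2$, put
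$$c=e_{14}+e_{23}+z,\qquad u'=e_{13}+az+a^2e_{24},\qquad w'=e_{12}+bz+b^2e_{34}.$$
These span a totally singular $3$-space. Step 1, with $Y=\langle e_{12},e_{34},e_{14},e_{23},z\rangle$, gives $\langle u',w'\rangle\in S$. By $(\ast)$, also $\langle c,u'\rangle,\langle c,w'\rangle\in S$. These three generate the projective plane of all $2$-subspaces of $\langle c,u',w'\rangle$. Since $u=u'+ac$ and $w=w'+bc$, we obtain (3).

**Step 4: differentiation.** *For all $f\in K_0[X]$ and $t\in K$,*
$$[\,1,t,f(t),0\mid tf'(t)-f(t),-f'(t),1,0\,]. \tag{4}$$

For constant $f$ this is (R2). The transvection $v_3\mapsto v_3+cv_1$ shows that (4) for $f$ implies (4) for $f+c$, where $c\in K_0$. It remains to pass from $f$ to $Xf$.

Put $y=f(t)$ and $y'=f'(t)$. By (4) with (R3), and by (3), we have
$$[\,1,t,y,ty\mid ty'-y,-y',1,0\,],\qquad[\,1,t,y,ty\mid ty,-y,-t,1\,].$$
Add $t$ times the first covector to the second, then apply (R3):
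$$[\,1,t,0,ty\mid t^2y',-(y+ty'),0,1\,].$$
The map $e_4\mapsto e_3$, $e_3\mapsto-e_4$ turns this into (4) for $Xf$.

**Step 5.** *The set $M=\{t\in K:[\,1,t,0,0\mid t,-1,0,0\,]\}$ equals $K$.*

By (R4), $t\in M$ if and only if $[\,1,0,t,0\mid t,0,-1,0\,]$. So if $s,t\in M$, then (R3) and (R1) give
$$[\,1,s,t,0\mid s+t,-1,-1,0\,].$$
Applying the transvection $v_2\mapsto v_2+v_3$ and then (R3), we get $s+t\in M$.

In characteristic $0$, every $t\in K$ is algebraic over $K_0$. Apply (4) to its minimal polynomial $f$. Since $f(t)=0$, rule (R3) lets us replace $\xi_3$ by $0$. Dividing the covector by $f'(t)\ne0$ gives $t\in M$.

In characteristic $p$, apply (4) to $f=cX^p$ with $c\in K_0$. Since $f'=0$, rule (R3) lets us replace $v_2$ by $0$. This gives $ct^p\in M$. By additivity, $M\supseteq K_0[K^p]=K$.

**Conclusion.** Step 5 says that $S$ contains
$$\langle e_{13}+te_{23},\ e_{14}+te_{24}\rangle\qquad\text{for all }t\in K.$$
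Choose a rational hyperbolic frame beginning with the pairs $(e_{13},-e_{24})$ and $(e_{14},e_{23})$. Then $o=\langle e_{13},e_{14}\rangle$, and the displayed spaces form $U_{-\theta}o$. By Lemma 2, $B_{3,2}(K)$ is $K_0$-generated.

Finally, embed $V$ as a rational hyperplane in the split quadratic space of dimension $8$. The same $2$-spaces lie in the span of the rational points of $D_{4,2}(K)$, and they form $U_{-\theta}o$ there too. Apply Lemma 2 again. ∎

### End of the proof of Theorem A

For each geometry in parts 3 and 4, the table lists a set $\Sigma$ of roots of level $0$. The $\varepsilon_i$ are Bourbaki's coordinates, and $\theta_I$ is the highest root of the subdiagram on $I$.

| $\Gamma$ | $\Sigma$ | $\Gamma'$ |
|---|---|---|
| $B_{n,j}$, $2\le j\le n-1$ | $\alpha_{j-1},\ \varepsilon_{j+1}$ | $B_{3,2}$ |
| $F_{4,1}$ | $\alpha_2,\ \alpha_2+2\alpha_3+\alpha_4$ | $B_{3,2}$ |
| $D_{n,j}$, $2\le j\le n-2$ | $\alpha_{j-1},\ \varepsilon_{j+1}\pm\varepsilon_{j+2}$ | $D_{4,2}$ |
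| $E_{6,2}$, $E_{7,2}$ | $\alpha_4,\ \theta_{345},\ \theta_{13456}$ | $D_{4,2}$ |
| $E_{6,3}$ | $\alpha_1,\ \alpha_4,\ \theta_{245}$ | $D_{4,2}$ |
| $E_{6,5}$ | $\alpha_6,\ \alpha_4,\ \theta_{234}$ | $D_{4,2}$ |
| $E_{7,6}$ | $\alpha_7,\ \alpha_5,\ \theta_{2345}$ | $D_{4,2}$ |
| $E_{7,1}$, $E_{8,1}$ | $\alpha_3,\ \theta_{2345},\ \theta_{234567}$ | $D_{4,2}$ |
| $E_{8,8}$ | $\alpha_7,\ \theta_{234567},\ \theta_{1234567}$ | $D_{4,2}$ |
| $B_{n,n}$ | $\alpha_{n-1}$ | $C_{2,1}$ |
| $C_{n,j}$, $j<n$ | $2\varepsilon_{j+1}$ | $C_{2,1}$ |
| $F_{4,4}$ | $\alpha_2+2\alpha_3$ | $C_{2,1}$ |

In each row the roots of $\Sigma$ are mutually orthogonal and have negative inner product with $\alpha_j$. Thus $\Sigma\cup\{\alpha_j\}$ is a base of a subsystem $\Psi$, consisting of all roots in its span. The geometry of $\Psi$ at the node $\alpha_j$ is $\Gamma'$.

The natural homomorphism from the simply connected group of type $\Psi$ to $G$ induces a map $\Gamma'\to\Gamma$. This map sends rational points to rational points, and each line bijectively onto a line. So the preimage of $S$ is a subspace containing the rational points. Under the hypotheses of Theorem A, this preimage is all of $\Gamma'$, by Lemma 3 or Proposition 4.

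In particular $U_{-\beta}o\subseteq S$, where $\beta$ is the highest root of $\Psi$. This root is long and has level $2$, so Lemma 2 gives $S=\Gamma$. ∎

## 6. Proof of Theorem B

The long root geometry corresponds to $J=\{j:(\theta,\alpha_j)\ne0\}$. Its points may be identified with the $1$-spaces $\langle ge_\theta\rangle$ of $\mathfrak g$.

### Upper bound

The next lemma is due to Blok and Pasini [BP] for the classical types; compare [DSV] for type $E$. We include a proof, using the induction on Bruhat cells from [BB].

**Lemma 5.** *Suppose the field $K_0$ is generated by a set $Z$. Let $\Phi$ be simply laced of rank $n\geq 2$, or of type $B_n$ with $n\ge3$. Then the long root geometry over $K_0$ is generated by at most $\dim\mathfrak g+|Z|$ points.*

*Proof.* In this proof all groups and geometries are taken over $K_0$.

*Simply laced types.* Put $p_\beta=\langle e_\beta\rangle$. If $\langle\beta,\alpha^\vee\rangle=-1$, then $U_\alpha p_\beta\cup\{p_{\alpha+\beta}\}$ is a line. This follows from (W), or by inspection in type $A_n$. Let $S$ be generated by
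$$p_\beta\ \ (\beta\in\Phi),\qquad x_{\alpha_i}(1)p_{-\alpha_i}\ \ (1\le i\le n),\qquad x_{\alpha_1}(t)p_{-\alpha_1}\ \ (t\in Z).$$
Put $M_i=\{t\in K_0:x_{\alpha_i}(t)p_{-\alpha_i}\in S\}$. We first show that every $M_i$ equals $K_0$.

For adjacent nodes $a,b$, identify $\langle L_a,L_b\rangle$ with $\mathrm{SL}_3(K_0)$ so that $x_{\alpha_a}(t)=1+tE_{12}$ and $x_{\alpha_b}(t)=1+tE_{23}$. The orbit of $p_{\alpha_a+\alpha_b}$ is the flag geometry of the projective plane over $K_0$. Call a point or line of this plane *full* if all flags on it belong to $S$. Two flags suffice for this, so joins of full points and intersections of full lines are full.

The coordinate triangle is full. Consequently $t\in M_a$ if and only if $(t:1:0)$ is full, and $t\in M_b$ if and only if $(0:t:1)$ is full. In particular $(1:1:0)$ and $(0:1:1)$ are full, and hence so is $(1:1:1)$.

The full elements therefore form the subplane over a subfield, and $M_a=M_b$ is that subfield. Since the diagram is connected and $Z\subseteq M_1$, all $M_i$ equal $K_0$.

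Next we prove $Up_\beta\subseteq S$ by descending induction on the height of $\beta$. This suffices, by the Bruhat decomposition.

The set $\{u\in U:up_\beta\in S\}$ contains $1$. It is stable under right multiplication by $U_\alpha$ for each positive root $\alpha\ne-\beta$. Indeed, either $U_\alpha$ fixes $p_\beta$, or $uU_\alpha p_\beta$ lies on the line through $up_\beta$ and $up_{\alpha+\beta}$, and the latter point is in $S$ by induction.

Let $U'$ be generated by these groups $U_\alpha$. If $-\beta$ is not simple, then $U'=U$. If $-\beta=\alpha_i$, then $U=U_{\alpha_i}U'$, and $M_i=K_0$ completes the induction.

*Type $B_n$.* Let $V'$ be a hyperbolic hyperplane of the $(2n+1)$-dimensional quadratic space. The totally singular $2$-spaces of $V'$ form the long root geometry of type $D_n$, where $D_3=A_3$. Generate it by $\binom{2n}2+|Z|$ points. For each vector of a hyperbolic basis of $V'$, add one totally singular $2$-space containing it and not contained in $V'$. Let $S$ be generated by these $\binom{2n+1}2+|Z|$ points.

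Call a singular point $p$ of $V'$ *full* if all totally singular $2$-spaces on $p$ belong to $S$. These $2$-spaces form a nondegenerate polar space of rank at least $2$. Those in $V'$ form a hyperplane of it, and hyperplanes are maximal subspaces (see [CGP2, §2.1]). So $p$ is full as soon as one member of $S$ on $p$ is not contained in $V'$. In particular, the basis points are full.

If $p,q$ are distinct, collinear and full, choose a totally singular $3$-space containing them and not contained in $V'$. All its $2$-subspaces belong to $S$, so every point of the line $pq$ is full. A hyperbolic quadric is generated by a hyperbolic basis [BB, CS]. Hence all singular points of $V'$ are full. Every $2$-space meets $V'$, so $S$ is the whole geometry. ∎

Now let $K$ and $\Gamma$ be as in Theorem B. Choose $Z\subseteq K$ such that $(dt)_{t\in Z}$ is a basis of $\Omega_K$, and let $K_0$ be the subfield generated by $Z$. Then $\Omega_{K/K_0}=0$. By Theorem A(3), a generating set of the geometry over $K_0$ also generates $\Gamma$. Lemma 5 gives
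$$\operatorname{gr}(\Gamma)\le\dim\mathfrak g+\dim\Omega_K .$$

### Lower bound

We use the construction of [SV, CGP3, Pa], in a form valid for all our types. Here $J=\{j\}$ and $\theta=\omega_j$.

Take $\delta$ as in Section 4, with $\Omega=\Omega_K$. Let $\kappa$ be the invariant symmetric form on $\mathfrak g$ with $\kappa(e_\theta,e_{-\theta})=1$. With this normalization it is integral on the Chevalley lattice, so it exists in every characteristic. For $g\in G(K)$, define the injective linear map
$$\Lambda_g:\mathfrak g\to\mathfrak g\oplus\Omega_K,\qquad \Lambda_g(y)=\big(gy,\ \kappa(y,\delta(g))\big).$$
If $h\in P$ or $h\in L_j$, then $\kappa(e_\theta,\delta(h))=0$. Hence (2) gives
$$\Lambda_{gh}(e_\theta)=\Lambda_g(he_\theta).$$
Thus $go\mapsto\langle\Lambda_g(e_\theta)\rangle$ is well defined and maps lines onto projective lines. It is injective because $go\mapsto\langle ge_\theta\rangle$ is.

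The points over the prime field span $\mathfrak g\oplus0$. Indeed, their span contains the long root vectors. It contains the coroots of long roots $\beta$, obtained from $x_\beta(1)e_{-\beta}$, and these span $\mathfrak t$. In type $B_n$ it contains the short root vectors, obtained from $x_\alpha(1)e_\beta=e_\beta\pm e_{\alpha+\beta}\pm e_{2\alpha+\beta}$.

Finally, $\Lambda_{x_{-\theta}(t)}(e_\theta)$ has second component $dt$. So the image spans $\mathfrak g\oplus\Omega_K$, and
$$\dim\mathfrak g+\dim\Omega_K\le\operatorname{er}(\Gamma)\le\operatorname{gr}(\Gamma).$$
Together with the upper bound, this proves Theorem B. ∎

## 7. The criterion fails for $E_{6,4}$

**Proposition 6.** *If $K$ has an automorphism $\sigma$ of order $2$ fixing $K_0$ pointwise, then $E_{6,4}(K)$ is not $K_0$-generated.*

For example, $E_{6,4}(\mathbb F_{p^2})$ is not $\mathbb F_p$-generated, although $\Omega_{\mathbb F_{p^2}}=0$.

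*Proof.* Normalize roots to have squared length $2$. For a chamber $gB$, define $w\in W$ by $g^{-1}\sigma(g)\in BwB$. Then $w^2=1$. The integer
$$q(w)=(\omega_4,\ \omega_4-w\omega_4)$$
depends only on $W_PwW_P$, hence only on the point $go$. Let $H$ be the set of points with $q\le6$. Rational points have $q=0$. If $\sigma(t)\ne t$, then $x_{-\theta}(t)o$ has $w=s_\theta$ and $q=9$. So it suffices to show that $H$ is a subspace.

First, $q$ never equals $7$. An involution is a product of reflections in mutually orthogonal roots, and $q$ is the sum of the squares of their levels. In $E_6$ there are at most four such roots. If there are four, their sum is twice a root, so $q$ is even. Finally, $7$ is not a sum of three squares.

A line is the image of an $s$-panel, where $s=s_4$. The elements of $W$ attached to the chambers of this panel lie in one double coset $\{w,sw,ws,sws\}$, with $w^2=1$.

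If $sw=ws$, then $w\alpha_4=\pm\alpha_4$, so the two possible values of $q$ differ by $1$. Since $7$ does not occur, the line is contained in $H$ or disjoint from it.

If $sw\ne ws$, then only $w$ and $sws$ can occur, and their lengths differ by $2$. Let $w$ be the shorter. If one chamber has value $w$, then all the others have value $sws$, because the lengths add. Also $q(w)\le q(sws)$, because $q$ is nondecreasing in the Bruhat order. So if two points of the line belong to $H$, then all do. ∎
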